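# A short proof of the dualizability criterion for recollements and stratified categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondyrev, Mazel-Gee and Shah proved that an object of a monoidal recollement is dualizable exactly when its two components are dualizable and two projection formulas hold. We prove this, in the same generality, from the pullback formula for mapping spaces in a comma category. We construct only a coevaluation, and we never compare two homotopies. We also give short proofs of their other two main theorems: the criterion over an arbitrary base, and the stratified 1-dimensional bordism hypothesis.

## 1. Introduction

"Category" means ∞-category, and monoidal functors are strong unless called lax. An object $x$ of a monoidal category is *dualizable* if there are maps $\eta\colon 1\to x\otimes x^\vee$ and $\epsilon\colon x^\vee\otimes x\to 1$ satisfying the triangle identities in the homotopy category. We then call $\eta$ a *coevaluation*. This is right-dualizability in [KMS]; for left duals, reverse the tensor product.

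### The theorems

Let $\varphi\colon\mathcal U\to\mathcal Z$ be a lax monoidal functor. Its lax limit is the comma category
$$\mathcal X=\mathcal U\times_{\mathcal Z}\operatorname{Ar}(\mathcal Z)$$
of triples $x=(u,z,\alpha\colon z\to\varphi u)$. Forming this pullback in operads makes $\mathcal X$ monoidal. The unit is $(1,1,\mathrm{can})$, and
$$(u,z,\alpha)\otimes(u',z',\alpha')=\bigl(u\otimes u',\ z\otimes z',\ \mathrm{can}\circ(\alpha\otimes\alpha')\bigr),$$
where $\mathrm{can}$ denotes the lax structure maps of $\varphi$. For $w\in\mathcal U$, the *projection map* of $x$ is
$$\pi_w\colon\ z\otimes\varphi w\xrightarrow{\ \alpha\otimes\mathrm{id}\ }\varphi u\otimes\varphi w\xrightarrow{\ \mathrm{can}\ }\varphi(u\otimes w).$$

The main theorem is the following. We keep the lettering of [KMS].

**Theorem A.** *For $x=(u,z,\alpha)\in\mathcal X$, the following are equivalent.*

1. *$x$ is dualizable.*
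2. *$u$ and $z$ are dualizable, and $\pi_w$ is an equivalence for every $w$.*
3. *$u$ and $z$ are dualizable, and $\pi_1$ and $\pi_{u^\vee}$ are equivalences.*

*In that case $x^\vee\simeq(u^\vee,z^\vee,\beta)$, where $\beta$ is adjunct to*
$$1\xrightarrow{\ \mathrm{can}\ }\varphi(1)\xrightarrow{\ \varphi(\eta_u)\ }\varphi(u\otimes u^\vee)\xrightarrow{\ \pi_{u^\vee}^{-1}\ }z\otimes\varphi(u^\vee).$$

It has two companions. The definitions they use are recalled in §3 and §4.

**Theorem B.** *Let $\mathcal B$ be any category. An object of the lax limit of a $\mathcal B$-stratified (symmetric) monoidal category is dualizable if and only if its restriction along every $[1]\to\mathcal B$ is dualizable.*

**Theorem C.** *Let $\iota=(\mathrm{id},\mathrm{const}_*)\colon\mathrm{Bord}\to\mathrm{Bord}\times\mathrm{Fin}$. For every lax symmetric monoidal $\varphi$, evaluation at the tautological object is an equivalence from $\operatorname{Hom}_{\mathrm{Strat}}(\iota,\varphi)$ to the space of dualizable objects of $\mathcal X$.*

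### Previous work

All three theorems are due to Kondyrev, Mazel-Gee and Shah, and theirs are the only proofs I know in this generality.

- For A, they construct both the evaluation and the coevaluation by hand. A morphism of $\mathcal X$ includes a homotopy, so each triangle identity requires a homotopy between homotopies. The construction and the first identity take six diagrams, and the second identity is left to the reader [KMS, §1.1].
- For B, they construct a lax right Kan extension along $[n]\to[1]$ that is functorial in lax morphisms. This uses marked model structures and two combinatorial localization lemmas [KMS, §§2.2–2.3].
- For C, they compare two auxiliary spaces of functors out of $\operatorname{Ar}(\mathrm{Bord})\times\mathrm{Fin}$ [KMS, §§3.2–3.4].

Shah [S] develops the general theory of recollements on lax limits. Naumann, Pol and Ramzi [NPR] obtain a related monoidal fracture square for rigidly-compactly generated stable categories.

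### What is new

The contribution is the proofs, which rest on three observations.

- The map of spaces that tests a candidate coevaluation in $\mathcal X$ is a fibre product of three such test maps, one from $\mathcal U$ and two from $\mathcal Z$, wherever the projection formula holds. Only two instances of the test are needed. They account for the two objects $1$ and $u^\vee$ in Theorem A.
- This argument uses only that the two projections from $\mathcal X$ are monoidal. For Theorem B it therefore suffices to decompose the *underlying* category, and lax Kan extensions are not needed.
- The functor $\iota$ is right adjoint to a projection. This reduces Theorem C to the easy direction of Theorem A.

No result of [KMS] or [S] is used. Lemma 1, Lemma 4 and the implication $(1)\Rightarrow(2)$ are standard (see [HA, §4.6.1] and [FHM, §3]), and their proofs are included.

## 2. Proof of Theorem A

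### Recognizing a coevaluation

Any map $\eta\colon1\to x\otimes y$ in a monoidal category defines maps
$$\theta_{s,t}\colon\operatorname{Map}(y\otimes s,t)\to\operatorname{Map}(s,x\otimes t),\qquad f\mapsto(x\otimes f)\circ(\eta\otimes s).$$
A monoidal functor $F$ intertwines the maps $\theta$ for $\eta$ and for $F\eta$, naturally in $t$. This follows from Yoneda's lemma, because both composites send $\mathrm{id}_{y\otimes s}$ to $F\eta\otimes Fs$.

**Lemma 1.** *If $\eta$ is a coevaluation, then every $\theta_{s,t}$ is an equivalence. Conversely, if $\theta_{x,1}$ and $\theta_{1,y}$ are equivalences, then $\eta$ is a coevaluation.*

*Proof.* Given $\epsilon$, the inverse of $\theta_{s,t}$ is $h\mapsto(\epsilon\otimes t)\circ(y\otimes h)$.

Conversely, choose $\epsilon$ with $\theta_{x,1}(\epsilon)\simeq\mathrm{id}_x$. This is the first triangle identity. Put $e=(\epsilon\otimes y)(y\otimes\eta)$. In the homotopy category,
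$$\theta_{1,y}(e)=(x\otimes\epsilon\otimes y)(x\otimes y\otimes\eta)\,\eta=(x\otimes\epsilon\otimes y)(\eta\otimes x\otimes y)\,\eta=\eta=\theta_{1,y}(\mathrm{id}_y).$$
So $e=\mathrm{id}_y$, which is the second triangle identity. ∎

### Maps in a comma category

Let $\varphi\colon\mathcal U\to\mathcal Z$ be any functor, with comma category $\mathcal X$. Write its objects as $t=(t_U,t_Z,\alpha_t)$, and call $t$ *local* if $\alpha_t$ is an equivalence. Put $Rw=(w,\varphi w,\mathrm{id})$, and let
$$\lambda_t\colon t\to R(t_U)$$
be the map with components $(\mathrm{id},\alpha_t)$. Thus $t$ is local if and only if $\lambda_t$ is an equivalence.

By the definition of $\mathcal X$ as a pullback, we have, naturally in $s$ and $t$,
$$\operatorname{Map}(s,t)\simeq\operatorname{Map}(s_U,t_U)\times_{\operatorname{Map}(s_Z,\varphi t_U)}\operatorname{Map}(s_Z,t_Z).$$
This formula has two consequences.

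**(a)** *An object $t$ is local if and only if $\operatorname{Map}(s,t)\to\operatorname{Map}(s_U,t_U)$ is an equivalence for all $s$.*

"Only if" is immediate. Conversely, if $t$ has this property then, since $R(t_U)$ has it too, $\lambda_t$ is an equivalence by Yoneda's lemma.

**(b)** *If the $\mathcal U$-component of a map $t\to t'$ is an equivalence, then for all $s$,*
$$\operatorname{Map}(s,t)\xrightarrow{\ \simeq\ }\operatorname{Map}(s,t')\times_{\operatorname{Map}(s_Z,t'_Z)}\operatorname{Map}(s_Z,t_Z).$$

To see this, substitute the formula for $\operatorname{Map}(s,t')$ on the right and cancel $\operatorname{Map}(s_Z,t'_Z)$.

### The criterion

**Proposition 2.** *Suppose that $\mathcal U$, $\mathcal Z$ and $\mathcal X$ have monoidal structures for which both projections from $\mathcal X$ are monoidal. For $x=(u,z,\alpha)$, the following are equivalent.*

1. *$x$ is dualizable.*
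2. *$u$ and $z$ are dualizable, and $x\otimes Rw$ is local for every $w$.*
3. *$u$ and $z$ are dualizable, and $x\otimes Rw$ is local for $w=1$ and $w=u^\vee$.*

*Proof.* Let $\eta\colon1\to x\otimes y$ be any map such that $\eta_U$ is a coevaluation. In the commutative square
$$\begin{array}{ccc}
\operatorname{Map}(y\otimes s,Rw)&\xrightarrow{\ \theta_{s,Rw}\ }&\operatorname{Map}(s,x\otimes Rw)\\
\downarrow&&\downarrow\\
\operatorname{Map}(y_U\otimes s_U,w)&\xrightarrow{\ \theta_{s_U,w}\ }&\operatorname{Map}(s_U,u\otimes w)
\end{array}$$
the left map is an equivalence by (a), and the bottom map is one by Lemma 1. Applying (a) to the right map gives
$$x\otimes Rw\text{ is local}\iff\theta_{s,Rw}\text{ is an equivalence for all }s.\tag{$*$}$$
Since monoidal functors preserve coevaluations, $(*)$ and Lemma 1 prove $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial.

Now assume (3), and choose coevaluations $\eta_u$ and $\eta_z$.

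*Step 1: the candidate.* Since $x\otimes R(u^\vee)$ is local, (a) lifts $\eta_u$ to a map $\eta'\colon1\to x\otimes R(u^\vee)$. Let $\beta\colon z^\vee\to\varphi(u^\vee)$ be adjunct to $\eta'_Z$, so that
$$(z\otimes\beta)\circ\eta_z\simeq\eta'_Z.$$
Put $y=(u^\vee,z^\vee,\beta)$. The map $x\otimes\lambda_y\colon x\otimes y\to x\otimes R(u^\vee)$ has components $(\mathrm{id},z\otimes\beta)$. By (b), the maps $\eta'$ and $\eta_z$ together with the displayed homotopy define a map
$$\eta\colon1\to x\otimes y,\qquad\eta_U\simeq\eta_u,\quad\eta_Z\simeq\eta_z.$$

*Step 2: the test.* Let $t$ be $1$ or $y$, so that $w=t_U$ is $1$ or $u^\vee$. Applying (b) to $\lambda_t$ and to $x\otimes\lambda_t$ expresses the source and target of $\theta_{s,t}$ as fibre products. The projection to $\mathcal Z$ intertwines the maps $\theta$ naturally in $t$, so
$$\theta_{s,t}\ \simeq\ \theta_{s,Rw}\times_{\theta_{s_Z,\varphi w}}\theta_{s_Z,t_Z}.$$
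The map $\theta_{s,Rw}$ is an equivalence by $(*)$. The other two are equivalences because $\eta_Z$ is a coevaluation. Hence $\theta_{s,t}$ is an equivalence for every $s$. In particular $\theta_{x,1}$ and $\theta_{1,y}$ are equivalences, so $\eta$ is a coevaluation by Lemma 1. ∎

**Proof of Theorem A.** The structure map of $x\otimes Rw$ is $\pi_w$, so the three conditions are those of Proposition 2. Since $\eta'$ is a morphism of $\mathcal X$, we have $\pi_{u^\vee}\circ\eta'_Z\simeq\varphi(\eta_u)\circ\mathrm{can}$. This gives the stated formula for $\beta$. ∎

## 3. Proof of Theorem B

### Definitions

We use the definitions of [KMS, §2.1]. Let $\mathcal E\to[n]$ be a locally cocartesian fibration, with fibres $\mathcal E_k$. Thus, for $i<k$, each $c\in\mathcal E_i$ admits an arrow $c\to d$ with $d\in\mathcal E_k$ that is *locally cocartesian*. This means that $\operatorname{Map}(d,d')\to\operatorname{Map}(c,d')$ is an equivalence for all $d'\in\mathcal E_k$.

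Let $\operatorname{sd}[n]$ be the poset of nonempty subsets of $[n]$. For a full subposet $P$, let $\Gamma(P)\subseteq\operatorname{Fun}(P,\mathcal E)$ be the full subcategory of functors $t$ such that:

- $t(S)\in\mathcal E_{\max S}$ for all $S\in P$;
- $t(S)\to t(S\cup\{k\})$ is locally cocartesian whenever $k>\max S$ and both sets lie in $P$.

Given a locally cocartesian fibration $\mathcal C\to\mathcal B$ and a simplex $\sigma\colon[n]\to\mathcal B$, put $\mathcal X_\sigma=\Gamma(\operatorname{sd}[n])$, formed for $\mathcal E=\sigma^*\mathcal C$. These categories form a presheaf on $\Delta_{/\mathcal B}$.

A *$\mathcal B$-stratified (symmetric) monoidal category* is such a fibration with a (commutative) monoid structure on this presheaf. So each $\mathcal X_\sigma$ is monoidal, and all restriction functors are monoidal. The *lax limit* is the monoidal category $\lim_\sigma\mathcal X_\sigma$.

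### Splitting off the first vertex

The next lemma involves no monoidal structures. Decompositions of this kind are studied much more generally in [S]; the case we need has a direct proof.

**Lemma 3.** *Let $n\geq1$ and $Q=\operatorname{sd}\{1,\dots,n\}$. Then $\Gamma(\operatorname{sd}[n])$ is the comma category of a functor $\mathcal E_0\to\Gamma(Q)$, and its two projections are the restriction functors. An object is local if and only if its restriction to each edge $\{0,k\}$, $1\le k\le n$, is local.*

*Proof.* Let $\mathcal L_k\subseteq\operatorname{Ar}(\mathcal E)$ be the full subcategory of locally cocartesian arrows from $\mathcal E_{<k}$ to $\mathcal E_k$. The source functor $\mathcal L_k\to\mathcal E_{<k}$ is an equivalence. It is essentially surjective by assumption, and fully faithful because
$$\operatorname{Map}(c\to d,\ c'\to d')\simeq\operatorname{Map}(c,c')\times_{\operatorname{Map}(c,d')}\operatorname{Map}(d,d')\simeq\operatorname{Map}(c,c').$$

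Put $A_k=\{S:0\in S\subseteq[k]\}$. Then $A_k\cong A_{k-1}\times[1]$, where the last coordinate records whether $k\in S$. Therefore
$$\Gamma(A_k)=\Gamma(A_{k-1})\times_{\operatorname{Fun}(A_{k-1},\mathcal E_{<k})}\operatorname{Fun}(A_{k-1},\mathcal L_k)\simeq\Gamma(A_{k-1}).$$
So evaluation at $\{0\}$ is an equivalence $\Gamma(A_n)\simeq\mathcal E_0$.

Removing the element $\{0\}$ from $\operatorname{sd}[n]$ leaves $Q\times[1]$, where now the last coordinate records whether $0\in S$. Any chain through $\{0\}$ lies in $A_n$. Hence the nerve of $\operatorname{sd}[n]$ is the union of the nerves of $A_n$ and $Q\times[1]$, which meet in $Q\times\{1\}$. Each edge $S\to S\cup\{k\}$ with $k>\max S$ lies in $A_n$ or in $Q\times\{0\}$. It follows that
$$\Gamma(\operatorname{sd}[n])=\Gamma(A_n)\times_{\Gamma(Q)}\operatorname{Ar}(\Gamma(Q)),$$
where $\Gamma(A_n)\to\Gamma(Q)$ is restriction along $S\mapsto S\cup\{0\}$. Both displayed pullbacks of categories are taken along isofibrations, so they are homotopy pullbacks. This proves the first claim.

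The structure map of an object $t$ has components $t(S)\to t(S\cup\{0\})$ for $S\in Q$. A map in $\Gamma(Q)$ that is invertible on singletons is invertible: induct on $|S|$, using that $\mathcal L_k\to\mathcal E_{<k}$ is conservative. So $t$ is local if and only if each $t(\{k\})\to t(\{0,k\})$ is invertible. This is the second claim. ∎

### Passing to the limit

The following is standard; compare [HA, Proposition 4.6.1.11].

**Lemma 4.** *An object $x$ of a limit $\lim_\sigma\mathcal X_\sigma$ of monoidal categories is dualizable if all its images $x_\sigma$ are.*

*Proof.* In the category of pairs $(y,\eta\colon1\to x_\sigma\otimes y)$, every coevaluation is an initial object, because the maps $\theta_{1,t}$ are equivalences. So the coevaluations of $x_\sigma$ form a contractible space. The transition functors preserve these spaces, and their limit is again contractible.

A point of this limit is a map $\eta\colon1\to x\otimes y$ whose images are all coevaluations. Each $\theta_{s,t}$ for $\eta$ is then a limit of equivalences, and Lemma 1 applies. ∎

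**Proof of Theorem B.** Restriction is monoidal, so the condition is necessary.

Conversely, suppose that $x$ is dualizable on every edge. By Lemma 4, it suffices to show that $x_\sigma$ is dualizable for each $\sigma\colon[n]\to\mathcal B$. We induct on $n$. The case $n=0$ follows by restricting from a degenerate edge.

For $n\ge1$, Lemma 3 presents $\mathcal X_\sigma$ as a comma category. Its projections are restrictions, hence monoidal, so Proposition 2 applies. The two components of $x_\sigma$ are dualizable by induction.

Let $t\in\mathcal X_\sigma$ be local. For each $k\ge1$,
$$(x_\sigma\otimes t)|_{\{0,k\}}\simeq x_\sigma|_{\{0,k\}}\otimes t|_{\{0,k\}}$$
is a dualizable object tensored with a local one. It is local by $(1)\Rightarrow(2)$ of Proposition 2. By Lemma 3, $x_\sigma\otimes t$ is local. Now $(2)\Rightarrow(1)$ shows that $x_\sigma$ is dualizable. ∎

## 4. Proof of Theorem C

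### Definitions

In this section all monoidal structures are symmetric, and $\operatorname{Hom}$ denotes the space of strong symmetric monoidal functors.

Let $\iota\colon\mathcal D\to\mathcal D'$ and $\varphi\colon\mathcal U\to\mathcal Z$ be lax monoidal. As in [KMS, §0.3], $\operatorname{Hom}_{\mathrm{Strat}}(\iota,\varphi)$ is the space of triples
$$f\in\operatorname{Hom}(\mathcal D,\mathcal U),\qquad g\in\operatorname{Hom}(\mathcal D',\mathcal Z),\qquad e\colon g\iota\xrightarrow{\ \simeq\ }\varphi f,$$
where $e$ is an equivalence of lax monoidal functors. Such a triple induces the functor $(d,c,\gamma)\mapsto(fd,gc,e_d\circ g\gamma)$ from the lax limit of $\iota$ to the lax limit $\mathcal X$ of $\varphi$.

Let $\mathrm{Fin}$ be the category of finite sets under disjoint union. From now on, take $\mathcal D'=\mathcal D\times\mathrm{Fin}$ and $\iota(d)=(d,*)$. There is a monoidal functor $\tau$ from $\mathcal D$ to the lax limit of $\iota$, given by
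$$\tau(d)=\bigl(d,\ (d,\varnothing),\ (d,\varnothing)\to(d,*)\bigr).$$

The category $\mathrm{Bord}$ is the free symmetric monoidal category on a dualizable object $+$, and all its objects are dualizable. The *tautological object* is $\tau(+)$. So Theorem C is the case $\mathcal D=\mathrm{Bord}$ of the following statement.

**Proposition 5.** *If every object of $\mathcal D$ is dualizable, then passing to lax limits and precomposing with $\tau$ gives an equivalence*
$$\operatorname{Hom}_{\mathrm{Strat}}(\iota,\varphi)\simeq\operatorname{Hom}(\mathcal D,\mathcal X).$$

We use two standard facts. Finite products of symmetric monoidal categories are also coproducts [HA, Proposition 3.2.4.7]. The category $\mathrm{Fin}$ is free on the commutative algebra $*$ [HA, §2.2.4]. Together they give a natural equivalence
$$\operatorname{Hom}(\mathcal D',-)\simeq\operatorname{Hom}(\mathcal D,-)\times\operatorname{CAlg}(-)^{\simeq}.\tag{$**$}$$

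*Proof.* Let $H$ be the space of triples $(f,g,e)$ in which the monoidal transformation $e\colon g\iota\to\varphi f$ need not be invertible. We compute $H$, and then find the components on which $e$ is invertible.

Let $r\colon\mathcal D'\to\mathcal D$ be the projection. Since $*$ is terminal in $\mathrm{Fin}$, there is an adjunction $r\dashv\iota$ of lax monoidal functors. Its counit is the identity, and its unit is $\nu\colon(d,S)\to(d,*)$. Giving $e$ is therefore equivalent to giving a monoidal transformation $e'\colon g\to\varphi fr$, through the formulas
$$e'=er\circ g\nu,\qquad e=e'\iota.$$

By the pullback definition of $\mathcal X$, the pair $(g,e')$ is exactly a monoidal functor $G\colon\mathcal D'\to\mathcal X$ lifting $fr$. Under $(**)$, the functor $fr$ corresponds to $(f,1)$. Hence
$$H\simeq\operatorname{Hom}(\mathcal D,\mathcal U)\times_{\operatorname{Hom}(\mathcal D',\mathcal U)}\operatorname{Hom}(\mathcal D',\mathcal X)\simeq\operatorname{Hom}(\mathcal D,\mathcal X)\times K,$$
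where $K$ is the fibre of $\operatorname{CAlg}(\mathcal X)^\simeq\to\operatorname{CAlg}(\mathcal U)^\simeq$ over $1$. The equivalence sends $G$ to the pair $F=G(-,\varnothing)$, $A=G(1,*)$.

The map $e_d$ is the structure map of $G(\iota d)\simeq F(d)\otimes A$. So $e$ is invertible if and only if $F(d)\otimes A$ is local for every $d$. This holds if and only if $A$ is local. For one direction, take $d=1$. For the other, $F(d)$ is dualizable, so $(1)\Rightarrow(2)$ of Proposition 2 applies.

Now $K$ is the space of commutative algebras $A_Z$ in $\mathcal Z$ with an algebra map $A_Z\to\varphi(1)$. The algebra $A$ is local exactly when this map is an equivalence, so the local algebras form a contractible subspace of $K$. Thus $(f,g,e)\mapsto F$ is an equivalence $\operatorname{Hom}_{\mathrm{Strat}}(\iota,\varphi)\to\operatorname{Hom}(\mathcal D,\mathcal X)$.

Finally, the formula for $e'$ gives, naturally in $(f,g,e)$,
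$$F(d)=\bigl(fd,\ g(d,\varnothing),\ e_d\circ g\nu_{(d,\varnothing)}\bigr).$$
So $F$ is $\tau$ followed by the induced functor of lax limits, as required. ∎
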